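\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{byproduct}[theorem]{Byproduct}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bK}{\mathbf K}
\newcommand{\Kloc}{\mathrm K^b_{\mathrm{loc}}}
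\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sbim}{\mathrm{Sbim}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Braid}{Braid}
\DeclareMathOperator{\slide}{slide}

\begin{document}

\title[Braidings on Soergel bimodules]{Braidings on type A Soergel bimodules:\\ coherence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stroppel and Wedrich assembled complexes of diagrammatic Soergel bimodules of type A into a semistrict monoidal $2$-category. They conjectured that their naturality data for the Rouquier complexes of shuffle braids make it a braided monoidal $2$-category. We prove this conjecture and extend it to every commutative ground ring. We then determine all braidings. Over a connected ring, their isomorphism classes are parametrized by a sign, a homological shift and a grading shift, and their automorphisms by the units of the ring. In characteristic zero we obtain the same description for the space of all $\EE_2$-structures on the monoidal $(\infty,2)$-category of Liu, Mazel-Gee, Reutter, Stroppel and Wedrich, with no assumption on a fiber functor or on the elementary crossing.
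\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quantum link invariants of type A are governed by the Hecke algebras of the symmetric groups. These algebras are the endomorphism algebras of a braided monoidal category with objects $n\in\N$, whose braiding is given by the shuffle braids. Link homology calls for a categorification of this structure. Hecke algebras are then replaced by categories of Soergel bimodules \cite{Soe}, or by their diagrammatic versions $\cD_n$ \cite{EK,EW}, and braids by Rouquier complexes \cite{Rou}.

The Main Theorem of Stroppel and Wedrich \cite{SW} provides, over $\mathbb C$, a semistrict monoidal $2$-category $\cK=\Kloc(\cD)$ with the following features.
\begin{enumerate}
\item Its objects are the $n\in\N$, and $m\boxtimes n=m+n$.
\item The endomorphisms of $n$ form the homotopy category $\cK_n=\mathrm K^b(\cD_n)$.
\item The Rouquier complexes $X_{m,n}$ of the positive shuffle braids are equivalences $m\boxtimes n\to n\boxtimes m$, natural in both arguments.
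\end{enumerate}
The naturality is expressed by \emph{slide maps}, which are extracted from morphisms $\tau_{m,n}$ defined on bar complexes. It is conjectured in \cite[\S7.2]{SW} that these data form a braiding in the sense of Baez--Neuchl \cite{BN} and Crans \cite{Cr}. Six coherence conditions are left open there for complexes with more than one term.

\subsection{A braided monoidal 2-category and all of its braidings}
We work over a nonzero commutative ring $k$.

\begin{maintheorem}[Coherence]\label{thmA}
The complexes $X_{m,n}$ and Rouquier's canonical homotopy equivalences are part of a braiding on $\cK$ which satisfies all axioms of Baez--Neuchl and Crans. For $k=\mathbb C$, its slide maps are those defined by the morphisms $\tau_{m,n}$, for any choices made in their construction. In particular, the conjecture of Stroppel and Wedrich holds.
\end{maintheorem}

The braidings on the fixed monoidal $2$-category $\cK$ form a groupoid, see Definition~\ref{def:braiding}. Let $F\in\cK_2$ denote the Rouquier complex of the positive crossing, normalized as in \eqref{eq:F}.

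\begin{maintheorem}[Classification]\label{thmB}
Evaluation at the pair of objects $(1,1)$ is a fully faithful functor from the groupoid of braidings on $\cK$ to the groupoid of invertible objects of $\cK_2$. If $k$ is connected, its essential image consists of the pairwise non-isomorphic complexes
\[
F^{\pm1}[p]\sh q,\qquad p,q\in\Z .
\]
The groupoid of braidings is then equivalent to $\{\pm1\}\times\Z^2\times Bk^\times$.
\end{maintheorem}

The slide maps of a braiding are not assumed here to commute with suspension or to come from a dg enhancement.

Our last result concerns the monoidal $(\infty,2)$-category $\bK=\bK^b_{\mathrm{loc}}(\Sbim)$ of \cite{LMRSW}, regarded as an $\EE_1$-algebra in $\mathrm{Cat}[\mathrm{st}_k^{B\Z}]$.

\begin{maintheorem}[Homotopy-coherent classification]\label{thmC}
Let $k$ be a field of characteristic zero. The space of all $\EE_2$-structures extending the $\EE_1$-structure of $\bK$ is equivalent to $\{\pm1\}\times\Z^2\times Bk^\times$. The equivalence is again evaluation at $(1,1)$.
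\end{maintheorem}

\subsection{Outline of the construction and byproducts}
The Rouquier complex $F_w$ of a reduced word for $w\in S_n$ receives a chain map from the permutation bimodule $P_w$. In Proposition~\ref{prop:universal} we obtain, over any ring:

\begin{byproduct}
Up to homotopy, every chain map from $P_w$ to a complex of Bott--Samelson bimodules factors uniquely through $F_w$.
\end{byproduct}

Permutation bimodules carry a braiding whose slide maps are defined term by term. In each axiom of a braiding, any two strands cross at most once. The universal property therefore transports both the data and the axioms to $\cK$, for all complexes at once. This is done in Section~\ref{sec:braiding}.

The main point of Section~\ref{sec:class} is that slide maps are unique. This is not formal, since a natural transformation on a homotopy category need not be determined by its values on one-term complexes. We add a strand and multiply the differential by a large power of the new variable, which removes all homotopies of degree zero. The remaining steps are a cocycle computation and an analysis of invertible complexes on two strands. One axiom is never used:

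\begin{byproduct}\label{by:S}
If $k$ is connected, the condition $S^+=S^-$ for a braiding on $\cK$ follows from the other axioms.
\end{byproduct}

In Section~\ref{sec:infty} we reduce Theorem~\ref{thmC} to a computation with $\mathbb{CP}^\infty/\mathbb{CP}^1$.

\subsection{Direct precursors of this work}
The $2$-category $\cK$, the conjecture and the strictness results that we use are from \cite{SW}. A braided monoidal $2$-category whose $1$-morphisms are only the Rouquier complexes of braids appears in \cite[\S6]{MWW}.

Liu, Mazel-Gee, Reutter, Stroppel and Wedrich \cite[Theorem B]{LMRSW} construct an $\EE_2$-structure on $\bK$. They prove that it is unique subject to two requirements: a fiber functor to derived bimodules is braided, and the elementary crossing is the Rouquier complex. Theorem~\ref{thmC} uses their existence result and determines what happens without either requirement. The idea of importing coherences from the symmetric braiding on bimodules is theirs. The use of $P_w$ to normalize maps between Rouquier complexes goes back to \cite{Rou}. Theorems~\ref{thmA} and~\ref{thmB} are proved independently of \cite{LMRSW}, and we do not construct a comparison between $\cK$ and $\bK$.

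Over fields to which Soergel's theory applies, the universal property of $F_w$ is essentially due to Libedinsky and Williamson, who prove that the cone of $P_w\to F_w$ is $\Delta$-exact \cite[Corollary 3.9]{LW}. We give a counting argument that works over $\Z$.

\subsection{Related work}
Elias and Hogancamp \cite{EH} lift slide maps from additive categories to complexes, one Drinfeld centralizer at a time. Liu \cite{Liu} extends the existence theorem of \cite{LMRSW} to complex oriented ring spectra. Stenzel \cite{Ste} identifies $\EE_2$-algebras in bicategories with braided monoidal bicategories. Combined with \cite{LMRSW}, this yields a braided monoidal bicategory of complexes of Soergel bimodules, but it does not verify the axioms for the data of \cite{SW}. Natural transformations on bounded homotopy categories are studied by Chen and Ye \cite{CY}, whose rigidity results for Orlov categories are related to Section~\ref{ssec:rigid}.

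\medskip\noindent\textbf{Notation.}
A ring is \emph{connected} if its only idempotents are $0$ and $1$. We write $[1]$ for the cohomological shift and $\sh1$ for the upward shift of the internal grading. Morphism spaces contain morphisms of all internal degrees. Differentials, and the isomorphisms that we call such or denote by $\cong$, have internal degree zero. The morphism complex is denoted $\uHom$. Horizontal composition is written as juxtaposition and vertical composition as $\circ$.

\section{Soergel bimodules and permutation bimodules}

\subsection{Bott--Samelson bimodules over the integers}
Let $R=R_n=\Z[x_1,\dots,x_n]$ with $\deg x_i=2$, and let $B_i=R\otimes_{R^{s_i}}R\sh{-1}$. A \emph{Bott--Samelson bimodule} is a shifted tensor product of the $B_i$. Tensoring with $B_i$ on either side is self-adjoint, because $R^{s_i}\subset R$ is a Frobenius extension.

Let $H_w$, for $w\in S_n$, be the standard basis of the Hecke algebra over $\Z[v^{\pm1}]$, where $H_i=H_{s_i}$ satisfies $(H_i+v)(H_i-v^{-1})=0$. For $Z=B_{i_1}\cdots B_{i_r}\sh j$ put
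\[
\ch(Z)=v^j(H_{i_1}+v)\cdots(H_{i_r}+v)=\sum_w p_w(Z)H_w .
\]
If $ws_i>w$, then
\begin{equation}\label{eq:recursion}
p_w(ZB_i)=v\,p_w(Z)+p_{ws_i}(Z),\qquad p_{ws_i}(ZB_i)=v^{-1}p_w(ZB_i).
\end{equation}
We use the following known results.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \textup{(\cite[Theorem 5.15]{Soe})} For a Bott--Samelson bimodule $Z$, the graded vector space $\mathbb Q\otimes\Hom(R,Z)$ has Hilbert series $p_e(Z)/(1-v^2)^n$.
\item \textup{(\cite{EK,EW}, and \cite[Theorem 1.3]{Abe} over $\Z$)} The diagrammatic category of the $\mathfrak{gl}_n$-realization over $\Z$ is monoidally equivalent to the category of Bott--Samelson bimodules.
\end{enumerate}
\end{theorem}

Abe's theorem applies because the realization comes from a root datum and is Demazure surjective. As it is faithful, the morphisms in his category are all bimodule maps.

\subsection{Homomorphisms from permutation bimodules}
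For $w\in S_n$, let $P_w$ be the left module $R$ with right action $f\cdot g=f\,w(g)$. We identify $P_wP_{w'}$ with $P_{ww'}$ by $1\otimes1\mapsto1$, and write $P_i=P_{s_i}$. There is an exact sequence
\begin{equation}\label{eq:ses}
0\to P_i\xrightarrow{\ u_i\ }B_i\sh{-1}\xrightarrow{\ \mathrm{mult}\ }R\sh{-2}\to0,\qquad u_i(1)=x_i\otimes1-1\otimes x_i .
\end{equation}
Put $\Delta_w=P_w\sh{\ell(w)}$. For $ws_i>w$, tensoring with $\Delta_w\sh1$ gives
\begin{equation}\label{eq:sesw}
0\to\Delta_{ws_i}\to\Delta_wB_i\to\Delta_w\sh{-1}\to0 .
\end{equation}
All morphism spaces between tensor products of the $B_i$ and $P_i$ are bounded below in degree. In each degree they are finitely generated free abelian groups.

\begin{proposition}\label{prop:hom}
Let $Z$ be a Bott--Samelson bimodule.
\begin{enumerate}
\item The abelian group $\Hom(\Delta_w,Z)$ has graded rank $p_w(Z)/(1-v^2)^n$. Its formation commutes with base change to any field.
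\item If $ws_i>w$, then $\Hom(-,Z)$ takes \eqref{eq:sesw} to a split exact sequence of graded abelian groups.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\FF$ be a prime field. Let $h_w(Z)$ be the Hilbert series of $\Hom(\FF\otimes\Delta_w,\FF\otimes Z)$, and put $\delta_w(Z)=p_w(Z)/(1-v^2)^n-h_w(Z)$. Since $S_n$ acts faithfully on the domain $\FF\otimes R$, we have $\delta_w(R\sh j)=0$ for all $w$ and $j$.

Suppose $ws_i>w$. Self-adjointness of $B_i$ and left exactness of $\Hom$, applied to \eqref{eq:sesw}, give the coefficientwise inequality
\begin{equation}\label{eq:ineq}
h_w(ZB_i)\le v\,h_w(Z)+h_{ws_i}(Z).
\end{equation}
From $\Delta_{ws_i}B_i\cong\Delta_wB_i\sh1$ we get $h_{ws_i}(ZB_i)=v^{-1}h_w(ZB_i)$. By \eqref{eq:recursion},
\[
\delta_w(ZB_i)\ge v\,\delta_w(Z)+\delta_{ws_i}(Z),\qquad \delta_{ws_i}(ZB_i)=v^{-1}\delta_w(ZB_i).
\]
Induction on the number of factors of $Z$ shows that all $\delta_w(Z)$ are nonnegative.

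As $Z$ is torsion-free, the base change map
\[
\FF\otimes\Hom(\Delta_w,Z)\to\Hom(\FF\otimes\Delta_w,\FF\otimes Z)
\]
is injective. For $\FF=\mathbb Q$ it is bijective. Theorem~\ref{thm:known}(1) therefore gives $\delta_e(Z)\le0$, so $\delta_e$ vanishes identically. If $\delta_w$ vanishes identically and $ws_i>w$, then $0=\delta_w(ZB_i)\ge\delta_{ws_i}(Z)\ge0$. Hence all $\delta_w$ vanish, for every $\FF$. This proves (1).

It follows that \eqref{eq:ineq} is an equality. Thus $\Hom(\Delta_wB_i,Z)\to\Hom(\Delta_{ws_i},Z)$ is surjective modulo every prime, where we use (1) for $Z$ and $ZB_i$. So it is surjective, and it splits because its target is free.
\end{proof}

\section{Semistrict monoidal 2-categories and braidings}

\subsection{Two semistrict monoidal 2-categories}
Let $\cE_n$ be the strict monoidal category whose objects are formally shifted words in the letters $B_i$ and $P_i$, $1\le i<n$. Its morphism spaces are obtained by applying $k\otimes_\Z-$ to those of the corresponding bimodules. By Theorem~\ref{thm:known}(2), the full subcategory on words in the $B_i$ is the diagrammatic category $\cD_n$ over $k$, with grading shifts adjoined. If $k$ is a field, then $\cD_n$ is a full subcategory of graded $k[x_1,\dots,x_n]$-bimodules, by Proposition~\ref{prop:hom}(1) and adjunction.

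The operation $Y\mapsto l\boxtimes Y\boxtimes r$ adds $l$ strands on the left and $r$ on the right. It shifts the indices of letters by $l$, and on bimodules it is $R_l\otimes_\Z-\otimes_\Z R_r$. Consequently
\begin{equation}\label{eq:strands}
\Hom(l\boxtimes Y\boxtimes r,\ l\boxtimes Y'\boxtimes r)=R_l\otimes_\Z\Hom(Y,Y')\otimes_\Z R_r .
\end{equation}
For $Y\in\cE_m$ and $Z\in\cE_n$, the \emph{tensorator}
\[
(Y\boxtimes n)(m\boxtimes Z)\to(m\boxtimes Z)(Y\boxtimes n)
\]
is defined by identifying both sides with $Y\otimes_\Z Z$. These data make the $\cE_n$ into a semistrict monoidal $2$-category $\cE$ in the sense of \cite[Lemma 4]{BN}, since the identifications are natural and compatible with composition and with adding strands. The $\cD_n$ form the sub-$2$-category $\cD$ of \cite[\S4.2]{SW}. Morphism categories between different objects are zero and play no role.

By \cite[\S3.3 and \S4.2]{SW}, passing to bounded homotopy categories preserves semistrict monoidal structures, provided that summands are ordered lexicographically. That argument is formal and works over any ring. The tensorator acquires the sign $(-1)^{jj'}$ on terms of cohomological degrees $j$ and $j'$. We obtain semistrict monoidal $2$-categories
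\[
\cK=\Kloc(\cD)\ \subset\ \cL=\Kloc(\cE).
\]
Each $\cK_n$ is full in $\cL_n$, and \eqref{eq:strands} holds in both.

For $Y\in\cK_n$ put $\ch(Y)=\sum_j(-1)^j\ch(Y^j)$. This is multiplicative. It depends only on the isomorphism class of $Y$, since by Proposition~\ref{prop:hom}(1) it is determined by the graded Euler characteristics of the complexes $\uHom(\Delta_w,Y)$.

\subsection{Braidings}
We spell out \cite[Lemma 7]{BN} for $\cC\in\{\cE,\cK,\cL\}$. In composites we omit identity strands. The source is divided into consecutive blocks of $l,m,n,r$ strands, composites are read from right to left, and $X_{l,n}$, for instance, crosses the two named blocks at their current position.

\begin{definition}\label{def:braiding}
A \emph{braiding} on $\cC$ consists of invertible objects $X_{m,n}\in\cC_{m+n}$ and of isomorphisms
\begin{align*}
\slide_{Y,n}&\colon X_{m,n}(Y\boxtimes n)\to(n\boxtimes Y)X_{m,n},&
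a_{l,m|n}&\colon X_{l,n}X_{m,n}\to X_{l+m,n},\\
\slide_{m,Z}&\colon X_{m,n}(m\boxtimes Z)\to(Z\boxtimes m)X_{m,n},&
b_{l|m,n}&\colon X_{l,n}X_{l,m}\to X_{l,m+n},
\end{align*}
for $Y\in\cC_m$ and $Z\in\cC_n$. The maps $a$ and $b$ are the \emph{hexagonators}. The axioms are as follows.
\begin{enumerate}
\item[(B1)] Slide maps are natural in $Y$ and $Z$. The slide map of $\one$ is the identity, and that of a composite is the composite of the slide maps. Sliding $Y$ and $Z$ through $X_{m,n}$ in the two possible orders gives the same map, up to the tensorators on source and target.
\item[(B2)] Each of $a$ and $b$ commutes with sliding a $1$-morphism placed on any one of its three blocks. Here a $1$-morphism passes a crossing of two other blocks by a tensorator.
\item[(B3)] On $X_{l,r}X_{m,r}X_{n,r}$ and on $X_{l,r}X_{l,n}X_{l,m}$ respectively,
\[
a_{l+m,n|r}\circ a_{l,m|r}=a_{l,m+n|r}\circ a_{m,n|r},\qquad
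b_{l|m+n,r}\circ b_{l|m,n}=b_{l|m,n+r}\circ b_{l|n,r}.
\]
\item[(B4)] On $X_{l,r}X_{l,n}X_{m,r}X_{m,n}$, with $\Sigma$ the tensorator of the two middle factors,
\[
a_{l,m|n+r}\circ(b_{l|n,r}\,b_{m|n,r})=b_{l+m|n,r}\circ(a_{l,m|r}\,a_{l,m|n})\circ\Sigma .
\]
\item[(B5)] As maps $X_{m,n}X_{l,n}X_{l,m}\to X_{l,m}X_{l,n}X_{m,n}$,
\[
a_{l,m|n}^{-1}\circ\slide_{X_{l,m},n}\circ\,a_{m,l|n}
=b_{l|n,m}^{-1}\circ\slide_{l,X_{m,n}}^{-1}\circ\,b_{l|m,n}.
\]
\end{enumerate}
The braiding is \emph{normalized}, as required in \cite{Cr}, if $X_{m,0}$, $X_{0,n}$, $\slide_{Y,0}$, $\slide_{0,Z}$ and all hexagonators with an index $0$ are identities. An \emph{isomorphism of braidings} is a family of isomorphisms $X_{m,n}\to X'_{m,n}$ that commutes with slide maps and hexagonators.
\end{definition}

The six conditions (B2) are the ones left open in \cite{SW}, and (B5) is the condition $S^+=S^-$.

\subsection{The permutation braiding}
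Fix $p,q\in\Z$ and put $Q_i=P_i[p]\sh q$. Let $Q_{m,n}$ be the product of the $Q_i$ along the reduced word
\begin{equation}\label{eq:word}
(s_n\cdots s_1)(s_{n+1}\cdots s_2)\cdots(s_{m+n-1}\cdots s_m).
\end{equation}

\begin{lemma}\label{lem:perm}
The objects $Q_{m,n}$ are part of a normalized braiding on $\cL$, whose slide maps are defined term by term.
\end{lemma}

\begin{proof}
First let $p=0$ and work in $\cE$. The formal shift $\sh q$ has no effect on any formula. Define both kinds of slide maps by $1\otimes(y\otimes z)\mapsto(z\otimes y)\otimes1$, and let the hexagonators preserve $1\otimes\cdots\otimes1$. The slide maps are natural.

In each of the other conditions in (B1)--(B4), every $1$-morphism is canonically identified with $P_w\otimes_R(Y_1\otimes_\Z Y_2\otimes_\Z\cdots)$. Here $w$ is the total block permutation, and $Y_i$ is the composite of the bimodules placed on the $i$th block. Slide maps, hexagonators and tensorators all become identities under these identifications. In (B5), both sides preserve the generator $1\otimes\cdots\otimes1$. So we have a normalized braiding on $\cE$.

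Now let $p$ be arbitrary and put $\varepsilon=(-1)^p$. Slide a complex through $Q_{m,n}$ by applying the map above, multiplied by $\varepsilon^{mnj}$, to its term of degree $j$. By the Koszul rule this is a chain map. Keep $a$ unchanged, and multiply $b_{l|m,n}$ by $\varepsilon^{\binom l2mn}$. It remains to compare signs.

They clearly agree in (B1) and (B3). In (B2), on either side, the sign from moving a term of degree $j$ is $\varepsilon^{jN}$, where $N$ is the total number of letters $Q_i$. In (B4), the tensorator contributes $\varepsilon^{lmnr}$, and $\binom{l+m}2=\binom l2+\binom m2+lm$. In (B5), the signs of the two maps $b$ cancel, and the slide maps carry no sign because $lm(l+m)$ and $mn(m+n)$ are even. Normalization is unaffected.
\end{proof}

\section{Braiding on Soergel bimodules}\label{sec:braiding}

\subsection{Rouquier complexes}
Define
\begin{equation}\label{eq:F}
F_i=\bigl(B_i\sh{-1}\to\one\sh{-2}\bigr),\qquad F_i^{-1}=\bigl(\one\sh2\to B_i\sh1\bigr),
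\end{equation}
with $B_i$ in cohomological degree zero. The differentials are the multiplication and $1\mapsto x_i\otimes1-1\otimes x_{i+1}$. We write $F=F_1\in\cK_2$. The product of the $F_i$ along \eqref{eq:word} is the complex $X_{m,n}$ of \cite{SW}.

The two complexes are mutually inverse over $\Z$, hence over $k$. Indeed, either product has the form $B_i\sh1\to B_iB_i\oplus\one\to B_i\sh{-1}$. By the Frobenius unit and counit relations, the first map is split injective and the second is split surjective. So the product is homotopy equivalent to its cohomology, which is $P_iP_i\cong R$.

Call a degree zero chain map $f$ over $\cE_n$ a \emph{$\cK$-equivalence} if $\uHom(f,Z)$ is a quasi-isomorphism for all $Z\in\cD_n$. The same then holds for all $Z\in\cK_n$, by filtering $Z$ by its terms. The class of $\cK$-equivalences is closed under composition and shifts. It is closed under tensoring with $B_i$ on either side, by self-adjointness. Hence it is closed under tensoring with any object of $\cK_n$.

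By \eqref{eq:ses}, we may view $u_i$ as a chain map $P_i\to F_i$.

\begin{proposition}[Universal property]\label{prop:universal}
If $s_{i_1}\cdots s_{i_r}$ is reduced and $Y,Y'\in\cK_n$, then
\[
\id_{Y'}\,u_{i_1}\cdots u_{i_r}\,\id_Y\colon\ Y'P_{i_1}\cdots P_{i_r}Y\to Y'F_{i_1}\cdots F_{i_r}Y
\]
is a $\cK$-equivalence.
\end{proposition}

\begin{proof}
We may assume $Y=Y'=\one$, and we use induction on $r$. Put $w=s_{i_1}\cdots s_{i_{r-1}}$ and $i=i_r$. The map factors as
\[
P_wP_i\to P_wF_i\to F_{i_1}\cdots F_{i_{r-1}}F_i .
\]
The second map is a $\cK$-equivalence by induction. The cone of the first is a shift of \eqref{eq:sesw}. The sequence in Proposition~\ref{prop:hom}(2) is split, so it stays exact after applying $k\otimes_\Z-$.
\end{proof}

\subsection{Slide maps and coherence}

\begin{theorem}[Existence]\label{thm:existence}
For all $p,q\in\Z$ and either sign, $\cK$ has a normalized braiding in which $X_{m,n}$ is the product of the complexes $F_i^{\pm1}[p]\sh q$ along \eqref{eq:word}.
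\end{theorem}

\begin{proof}
Consider first the positive sign. The shifted maps $u_i$ give $u\colon Q_{m,n}\to X_{m,n}$. We mark the structure maps of Lemma~\ref{lem:perm} with a bar.

\emph{The data.} By Proposition~\ref{prop:universal} there are unique morphisms in $\cK$ such that, in $\cL$,
\begin{equation}\label{eq:defining}
\begin{gathered}
\slide_{Y,n}\circ(u\,\id_{Y\boxtimes n})=(\id_{n\boxtimes Y}\,u)\circ\overline{\slide}_{Y,n},\\
a\circ(u\,u)=u\circ\bar a,\qquad b\circ(u\,u)=u\circ\bar b,
\end{gathered}
\end{equation}
and likewise for $\slide_{m,Z}$. In each equation the maps built from $u$ are $\cK$-equivalences and the barred map is invertible. So the new maps are invertible by the Yoneda lemma. Normalization follows from uniqueness.

\emph{The axioms.} By an \emph{expression} $E$ we mean a formal composite of crossing symbols and $1$-morphisms of $\cK$, each with identity strands added. Substituting $Q$ or $X$ for the crossing symbols gives $1$-morphisms $E(Q)$ and $E(X)$, and a map $u_E\colon E(Q)\to E(X)$. Say that $\alpha\colon E(X)\to E'(X)$ \emph{lies over} $\bar\alpha\colon E(Q)\to E'(Q)$ if
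\[
\alpha\circ u_E=u_{E'}\circ\bar\alpha .
\]
This relation is preserved by vertical and horizontal composition, by inverses and by adding strands.

By \eqref{eq:defining}, the slide maps and hexagonators lie over their barred versions. A morphism of $\cK$, viewed as a map between expressions without crossing symbols, lies over itself. Tensorators lie over tensorators, because they are natural in $\cL$.

For (B5) we also need that $\slide_{X_{l,m},n}$ lies over $\overline{\slide}_{Q_{l,m},n}$ when $X_{l,m}$ is treated as a crossing symbol. This follows from \eqref{eq:defining} for $Y=X_{l,m}$ and the naturality of $\overline{\slide}$ with respect to $u\colon Q_{l,m}\to X_{l,m}$. The same applies to $\slide_{l,X_{m,n}}$.

Thus the two sides of any axiom lie over the two sides of the same axiom in $\cL$, and those are equal. So the two sides agree after precomposition with $u_E$, where $E$ is their source. In (B1), this source is one crossing composed with a $1$-morphism of $\cK$. In (B2), it is the source of a hexagonator composed with a $1$-morphism of $\cK$. In (B3)--(B5), it is displayed in Definition~\ref{def:braiding}. In every case two blocks cross at most once, so the crossings form a reduced word. By Proposition~\ref{prop:universal}, precomposition with $u_E$ is injective, and the axiom holds.

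\emph{The negative sign.} Turning diagrams upside down and negating all shifts defines a contravariant involution $D$ of each $\cK_n$. It preserves horizontal composition and the addition of strands, and it sends tensorators to inverse tensorators. It also sends $F_i[p]\sh q$ to $F_i^{-1}[-p]\sh{-q}$. Applying $D$ to a braiding and inverting its structure maps therefore gives the remaining braidings.
\end{proof}

\subsection{Comparison with the bar construction}
We first record a uniqueness statement for the additive category.

\begin{lemma}\label{lem:additive}
Let $\eta_Y$, for $Y\in\cD_m$, be automorphisms of $Y\boxtimes n$ that are natural in $Y$ and satisfy $\eta_{YY'}=\eta_Y\eta_{Y'}$. Then $\eta=\id$.
\end{lemma}

\begin{proof}
Multiplicativity gives $\eta_\one=\id$, and naturality gives $\eta_{\one\sh j}=\id$. The degree zero endomorphisms of $B_i$ are the scalars. Naturality for the multiplication $B_i\to\one$, which has trivial annihilator in $k$, shows that $\eta_{B_i}=\id$. These objects generate $\cD_m$.
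\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Take the braiding of Theorem~\ref{thm:existence} with positive sign and $p=q=0$. By \eqref{eq:defining}, its hexagonators induce the standard identifications of permutation bimodules. This is the defining property of Rouquier's canonical maps \cite{Rou}. Explicitly, $a$ is the identity, and $b$ is a composite of tensorators $F_iF_j\to F_jF_i$ with $|i-j|>1$.

Now let $k=\mathbb C$. We compare the slide maps in the first variable; the second is treated in the same way. Let $\cC=\mathrm{Ch}^b(\cD_m)$. The Second Naturality Theorem of \cite[\S7.2]{SW} gives, by restriction, a morphism of dg-bimodules
\[
\tau\colon\mathrm{Bar}(\cC)\to M,\qquad M(Y,Y')=\uHom\bigl(X_{m,n}(Y\boxtimes n),(n\boxtimes Y')X_{m,n}\bigr).
\]
The slide map of $Y$ is defined there as $\tau(\id_Y\|\id_Y)$. For $Y\in\cD_m$ these maps are homotopy equivalences, multiplicative and natural up to homotopy \cite[\S6.1 and \S6.2]{SW}. By Lemma~\ref{lem:additive}, they agree with ours on $\cD_m$.

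Define $M'$ like $M$, with $Q_{m,n}$ in place of $X_{m,n}$ in the source. Precomposition with $u$ is a quasi-isomorphism $u^*\colon M\to M'$. If $Y,Y'\in\cD_m$, then sliding $Y'$ and cancelling $X_{m,n}$ shows that $M(Y,Y')$, and hence $M'(Y,Y')$, has cohomology only in degree zero.

The chain maps $(\id\,u)\circ\overline{\slide}_{Y,n}$ are strictly natural in $Y\in\cC$. They define a morphism of dg-bimodules $\cC\to M'$. Let $\kappa$ be its composite with the augmentation $\mathrm{Bar}(\cC)\to\cC$, and put $\theta=u^*\tau-\kappa$. By \eqref{eq:defining}, we have to show that $\theta(\id_Y\|\id_Y)$ is exact for every complex $Y$. It suffices to show that $\theta$ is null-homotopic.

Let $\mathrm{Bar}'\subset\mathrm{Bar}(\cC)$ be the sub-bimodule generated by the elements $g=\id\|f_1\|\cdots\|f_r\|\id$ in which all objects lie in $\cD_m$. Its inclusion is a homotopy equivalence of dg-bimodules \cite[\S5.3]{GHW}, \cite[\S7.1]{SW}. As a graded bimodule, $\mathrm{Bar}'$ is free on those $g$ whose entries $f_i$ belong to fixed bases. We define $h(g)$ by induction on $r$ so that
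\[
dh(g)=\theta(g)-h(dg).
\]
The right side is a cycle of degree $-r$. For $r=0$ it is exact because the slide maps agree on $\cD_m$. For $r>0$ it is exact by the vanishing of cohomology above. So $\theta$ is null-homotopic on $\mathrm{Bar}'$, and hence on $\mathrm{Bar}(\cC)$.
\end{proof}

\section{Classification of braidings}\label{sec:class}

We will use repeatedly that the degree zero endomorphisms of an invertible object of $\cK_n$ are the scalars.

\subsection{Rigidity of slide maps}\label{ssec:rigid}

\begin{theorem}[Rigidity]\label{thm:rigidity}
Two braidings on $\cK$ with the same objects $X_{m,n}$ have the same slide maps.
\end{theorem}

We deduce this from an extension of Lemma~\ref{lem:additive} to complexes.

\begin{lemma}\label{lem:extra}
Fix $n$. Suppose that automorphisms $\eta_Y$ of $Y\boxtimes n$ are given for all $m$ and all $Y\in\cK_m$. Suppose that they are natural in $Y$ and satisfy
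\[
\eta_{YY'}=\eta_Y\eta_{Y'},\qquad\eta_{1\boxtimes Y}=1\boxtimes\eta_Y .
\]
Then $\eta=\id$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:additive} and naturality, $\eta$ is the identity on direct sums of objects of $\cD_m$. On $\one[-1]$ it is a scalar $\lambda$, which does not depend on $m$. So $\eta$ acts by $\lambda^j$ on complexes concentrated in degree $j$.

Let $(Y,d)\in\cK_m$, and let $t$ be the variable of the added strand in $1\boxtimes Y$. Choose $N>0$ so large that, for all $j$, there is no nonzero morphism
\[
1\boxtimes Y^j\boxtimes n\to1\boxtimes Y^{j-1}\boxtimes n
\]
of internal degree $-2N$. Define $\widetilde Y\in\cK_{1+m}$ by
\[
\widetilde Y^j=(1\boxtimes Y^j)\sh{-2Nj},\qquad\widetilde d=t^N(1\boxtimes d).
\]
By the choice of $N$, there is no nonzero homotopy of internal degree zero between any two stupid truncations of $\widetilde Y\boxtimes n$. On these truncations $\eta$ is therefore a well-defined chain map, and its naturality for
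\[
\widetilde Y\longleftarrow\widetilde Y^{\ge j}\longrightarrow\widetilde Y^j[-j]
\]
holds on the chain level. Hence $\eta_{\widetilde Y}$ acts by $\lambda^j$ on the term of degree $j$.

For $Y=(\one\xrightarrow{\id}\one)$, the chain map condition reads $\lambda t^N=t^N$. So $\lambda=1$, and $\eta_{\widetilde Y}=\id$ for every $Y$.

Choose $c$ such that $Y^j=0$ for $|j|>c$. There are chain maps $f\colon\widetilde Y\to1\boxtimes Y$ and $g\colon1\boxtimes Y\to\widetilde Y$, both of internal degree $2Nc$, given by
\[
f^j=t^{N(c-j)},\qquad g^j=t^{N(c+j)} .
\]
They satisfy $f\circ g=t^{2Nc}$. Naturality gives $(\eta_{1\boxtimes Y}-\id)\circ(f\boxtimes n)=0$, and so
\[
t^{2Nc}\cdot\bigl(1\boxtimes(\eta_Y-\id)\bigr)=0 .
\]
By \eqref{eq:strands}, this equation takes place in $\Z[t]\otimes_\Z\Hom(Y\boxtimes n,Y\boxtimes n)$. It follows that $\eta_Y=\id$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
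Fix $n$. Since $X_{m,n}$ is invertible, we can write
\[
\slide_{Y,n}^{-1}\circ\slide'_{Y,n}=\id_{X_{m,n}}\,\eta_Y
\]
for a unique automorphism $\eta_Y$ of $Y\boxtimes n$. By (B1), $\eta$ is natural and multiplicative.

Apply (B2) to $a_{1,m|n}$, with $Y$ on the middle block. It says that $\slide_{1\boxtimes Y,n}$ is conjugate, by $a_{1,m|n}$, to $1\boxtimes\slide_{Y,n}$ followed by a tensorator. The hexagonators of the two braidings differ by scalars, so they define the same conjugation. Hence $\eta_{1\boxtimes Y}=1\boxtimes\eta_Y$, and Lemma~\ref{lem:extra} applies. For $\slide_{m,Z}$ use $b_{m|n,1}$ and add the strand on the right.
\end{proof}

\subsection{Hexagonators}

\begin{proposition}\label{prop:ff}
Given two braidings on $\cK$, every isomorphism $X_{1,1}\to X'_{1,1}$ extends uniquely to an isomorphism of braidings.
\end{proposition}

\begin{proof}
The hexagonators show that $X_{m,0}\cong\one$ and $X_{0,n}\cong\one$, and they express the other $X_{m,n}$ in terms of $X_{1,1}$. So the given map extends to some family of isomorphisms $X_{m,n}\to X'_{m,n}$. Transporting structure along it, we may assume that $X=X'$ and that the given map is the identity.

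The slide maps then agree by Theorem~\ref{thm:rigidity}. Write
\[
a'_{l,m|n}=\alpha(l,m|n)\,a_{l,m|n},\qquad b'_{l|m,n}=\beta(l|m,n)\,b_{l|m,n},
\]
with $\alpha$ and $\beta$ valued in $k^\times$. We may still transport the second braiding along scalar automorphisms $\lambda(m,n)$ of $X_{m,n}$ with $\lambda(1,1)=1$. This does not change its slide maps.

By (B3), $\alpha(-,-|n)$ and $\beta(l|-,-)$ are $2$-cocycles on $\N$. Since $\N$ is a free monoid, every such cocycle is the coboundary of a function $\mu$ with $\mu(1)=1$. Applying this to $\alpha(-,-|n)$ for each $n$, we arrange that $\alpha=1$. Then (B4) gives $\beta(l|m,n)=\beta(1|m,n)^l$. Scalars of the form $\lambda(l,n)=\mu(n)^l$ do not change $\alpha$, and a suitable $\mu$ makes $\beta=1$. This proves existence.

An automorphism of a braiding is a family of scalars $\lambda(m,n)$ that is multiplicative in each variable. So $\lambda(m,n)=\lambda(1,1)^{mn}$, which proves uniqueness.
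\end{proof}

\subsection{Invertible complexes on two strands}

\begin{lemma}\label{lem:pic}
If $k$ is connected, every invertible $X\in\cK_2$ is isomorphic to $F^c[p]\sh q$ for a unique triple $(c,p,q)\in\Z^3$.
\end{lemma}

\begin{proof}
\emph{Step 1: $k$ is a field.} In this step $R=k[x_1,x_2]$, and we work with bimodules. Each term of a complex is a sum of shifts of $R$ and $B_1$. We represent complexes by minimal ones, in which no component of the differential between indecomposable summands is invertible.

The functor $X\otimes_R-$ is an autoequivalence of the bounded homotopy category of finitely generated graded free $R$-modules. Let $C$ be a minimal model of $X\otimes_RR$. It has endomorphism ring $R$, and $\Hom(C,C[j])=0$ for $j\ne0$. A map from the lowest to the highest term of $C$ with an entry $1$ is not null-homotopic. So $C$ has a single term, which has rank one. After shifting $X$, we may assume $C=R$. Then $X$ and $X^{-1}$ have cohomology only in degree zero. Note that also $F\otimes_RR\cong R$ in this homotopy category.

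Killing $B_1$ and the polynomials of positive degree defines a monoidal functor $\pi$ from $\cD_2$ to graded vector spaces. The complex $\pi(X)$ is invertible and has zero differential. So $X$ has exactly one summand that is a shift of $R$, say in cohomological degree $c$. For $F$ this degree is $1$. Replacing $X$ by a minimal model of $F^{-c}X$, we may assume $c=0$.

Suppose that the highest term $X^j$ has $j>0$. Then $X^j$ is a sum of shifts of $B_1$, so it is free over $R\otimes_{R^{s_1}}R$. The differential onto it is surjective and linear over this ring, so it splits. This contradicts minimality. The same argument applies to $X^{-1}$, which is the dual complex of $X$. Hence $X$ is concentrated in degree zero. As it is isomorphic to $R$ as a left module, $X\cong\one$.

The triple is unique, because $C$ determines $(p,q)$ and then $\pi(X)$ determines $c$.

\emph{Step 2: $k$ is connected.} Step 1 assigns a triple to each prime $\mathfrak p$ of $k$, by base change to the residue field. Fix $\mathfrak p$, and let $Y$ be the product of $X$ with the inverse of the corresponding $F^c[p]\sh q$. Let $H$ and $H'$ be the parts of internal degree zero of $\uHom(\one,Y)$ and $\uHom(Y,\one)$. They are bounded complexes of finitely generated free $k$-modules, and they commute with base change.

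Their fibers at $\mathfrak p$ have one-dimensional cohomology, in degree zero. By Gaussian elimination, $H$ and $H'$ are homotopy equivalent to the ground ring on a neighbourhood of $\mathfrak p$. Generators give maps $\one\to Y$ and $Y\to\one$ there. Both composites are scalars that do not vanish at $\mathfrak p$. So $Y\cong\one$ near $\mathfrak p$. The triple is therefore locally constant, and hence constant.

It follows that $H$ is quasi-isomorphic to an invertible $k$-module. This module is the determinant of $H$, so it is free. The same holds for $H'$. Global generators now give maps between $\one$ and $Y$ whose composites are units. Thus $Y\cong\one$.
\end{proof}

\begin{lemma}\label{lem:exponent}
Let $X=F^c[p]\sh q$ and $X'=(1\boxtimes X)(X\boxtimes1)$. If $X'F_2\cong F_1X'$, then $c=\pm1$.
\end{lemma}

\begin{proof}
The elements $T_i=\ch(F_i)=v^{-1}H_i^{-1}$ generate the Hecke algebra of $S_3$, subject to the braid relation and $(T_i-1)(T_i+v^{-2})=0$. At $v=\sqrt{-1}$ there is thus a representation with
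\[
T_1=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad T_2=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The hypothesis gives $T_2^cT_1^cT_2=T_1T_2^cT_1^c$. Since $T_2$ fixes $(0,1)^{\mathsf t}$, the matrix $T_1$ fixes $T_2^cT_1^c(0,1)^{\mathsf t}=(c,1-c^2)^{\mathsf t}$. Hence $c^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB} and Byproduct~\ref{by:S}]
Full faithfulness is Proposition~\ref{prop:ff}. Let $k$ be connected. For any braiding, $X_{1,1}\cong F^c[p]\sh q$ for a unique triple, by Lemma~\ref{lem:pic}. The maps $b_{1|1,1}$ and $\slide_{1,F}$ verify the hypothesis of Lemma~\ref{lem:exponent}, so $c=\pm1$. All these triples occur by Theorem~\ref{thm:existence}.

No argument in this section used (B5). Data satisfying (B1)--(B4) are therefore isomorphic to one of the braidings of Theorem~\ref{thm:existence}, and so they satisfy (B5).
\end{proof}

\section{Classification of homotopy-coherent braidings}\label{sec:infty}

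In this section $k$ is a field of characteristic zero, and all constructions are homotopy invariant. We use the following from \cite{LMRSW}.

Let $\cW=\mathrm{st}_k^{B\Z}$ be the presentably symmetric monoidal $\infty$-category of small stable idempotent-complete $k$-linear $\infty$-categories with $\Z$-action, and let $\cV=\mathrm{Cat}[\cW]$. The forgetful functor from $\cW$ to its additive analogue has a symmetric monoidal left adjoint $\bK^b$. Applying it to the morphism categories of the monoidal $2$-category of Soergel bimodules gives the $\EE_1$-algebra
\[
\bK=\coprod_{n\ge0}B\bK_n\in\cV,\qquad\bK_n=\bK^b(\Sbim_n).
\]
The $\infty$-category $\bK_n$ contains $\Sbim_n$ as a full subcategory and has homotopy category $\mathrm K^b(\Sbim_n)$. Its morphisms have internal degree zero. The unit of $\cW$ is $\bK_0$.

For an $\EE_1$-algebra $A$, let $\Braid(A)$ be the space of its extensions to an $\EE_2$-algebra. Write $\bK_n^\times$ for the space of invertible objects of $\bK_n$. For $\beta\in\Braid(\bK)$, the half-twist path in $\EE_2(2)$ gives objects $X_{m,n}(\beta)\in\bK_{m+n}^\times$. By \cite[Theorem B]{LMRSW}, there is a $\beta$ for which $X_{1,1}(\beta)$ is a shift of $F$.

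Each component of $\bK_n^\times$ is a $Bk^\times$. In particular $\cP=\bK_0^\times$ has $\pi_0=\Z^2$, $\pi_1=k^\times$ and no higher homotopy groups.

\subsection{Reduction lemmas}
Let $\cO_\bK$ be the suboperad of the endomorphism operad of $\bK$ formed by the components that meet the image of $\EE_1$. Since the spaces $\EE_2(r)$ are connected,
\[
\Braid(\bK)=\Map_{\EE_1/}(\EE_2,\cO_\bK).
\]
Since this space is nonempty, each $\cO_\bK(r)$ is connected. Thus $\cO_\bK(r)=\prod_{\mathbf n\in\N^r}C_{\mathbf n}$, where $C_{\mathbf n}$ is the component of parabolic induction in
\[
\Map_\cV\bigl(B(\bK_{n_1}\otimes\cdots\otimes\bK_{n_r}),B\bK_n\bigr),\qquad n=n_1+\dots+n_r .
\]

\begin{lemma}\label{lem:covering}
Evaluation at the base object is a covering $C_{\mathbf n}\to B(\bK_n^\times)$, that is, a map with discrete fibers.
\end{lemma}

\begin{proof}
Algebras in $\cW$ embed fully faithfully into pointed $\cW$-categories \cite[\S6.3]{GH}. So the fiber is a union of components of the space of algebra maps $\bK_{n_1}\otimes\cdots\otimes\bK_{n_r}\to\bK_n$. Monodromy permutes these components transitively. It therefore suffices to show that the component of parabolic induction is contractible.

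By the monoidal adjunction we may replace the source by $\Sbim_{n_1}\otimes\cdots\otimes\Sbim_{n_r}$. The functor then lands in the ordinary category $\Sbim_n$. Its automorphism space is hence discrete, and consists of monoidal natural automorphisms that commute with the grading shift. Such an automorphism is the identity on the generators $B_i$, as in Lemma~\ref{lem:additive}. It is then the identity on their products, shifts, sums and summands.
\end{proof}

The next lemma is a form of the standard coherence theorem for braided monoidal categories.

\begin{lemma}\label{lem:truncated}
Let $\cO$ be an operad under $\EE_1$ whose spaces of operations are $1$-truncated. Then $\Map_{\EE_1/}(\EE_2,\cO)$ is discrete, and a point of it is determined by the homotopy class of the image of the half-twist.
\end{lemma}

\begin{proof}
The homotopy equalizer of two points is an operad $\mathcal Q$ over $\EE_2$, which is a covering in each arity. It comes with a lift of $\EE_1\to\EE_2$. Paths between the two points are sections extending this lift. Let $\mathcal Q'\subset\mathcal Q$ consist of the components that meet the lift. The space of such sections is contractible if $\mathcal Q'\to\EE_2$ is an equivalence, and empty otherwise.

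The first case occurs exactly when every path in $\EE_2(r)$ between points of $\EE_1(r)$ lifts to a path between their given lifts. Braids are products of Artin generators and their inverses. So it is enough that the half-twist lifts in this way.
\end{proof}

\subsection{Twisting braidings}
Regard $\bK$ as the object $(B\bK_n)_n$ of $\mathrm{Fun}(\N,\cV)$, equipped with Day convolution. This does not change $\cO_\bK$. An $\EE_d$-algebra in $\mathrm{Fun}(\N,\cV)$ is a lax $\EE_d$-monoidal functor $\N\to\cV$ \cite[\S2.2.6]{Lur}. Such functors have a pointwise tensor product $\odot$. Its unit is the constant functor $U$ with value $B\bK_0$.

Let $\cO_U$ be the endomorphism operad of $U$, so that $\cO_U(r)=\prod_{\N^r}B\cP$. The functor $\odot$ is lax symmetric monoidal for Day convolution. It induces a map of operads under $\EE_1$
\begin{equation}\label{eq:action}
\cO_U\times\cO_\bK\to\cO_\bK .
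\end{equation}
The resulting map $\Braid(U)\times\Braid(\bK)\to\Braid(\bK)$ satisfies
\begin{equation}\label{eq:twist}
X_{1,1}(\theta\odot\beta)\simeq X_{1,1}(\theta)\otimes X_{1,1}(\beta),
\end{equation}
naturally in $\theta$ and $\beta$.

\begin{proposition}\label{prop:U}
The map $X_{1,1}\colon\Braid(U)\to\cP$ is an equivalence.
\end{proposition}

\begin{proof}
The full subcategory of $\cV$ on its unit is the connected $\EE_\infty$-space $G=B^2\cP$. So $\Braid(U)$ is the fiber of $\Map_{\EE_2}(\N,G)\to\Map_{\EE_1}(\N,G)=G$ over the trivial map. Let $\Phi=\coprod_nB\mathrm{Br}_n$ be the free $\EE_2$-space on a point. Then $\Braid(U)$ is the space of extensions of the trivial $\EE_2$-map $\Phi\to G$ along $\Phi\to\N$.

Let $\Phi'$ be obtained from $\Phi$ by freely attaching a $2$-cell along $\sigma_1\in\mathrm{Br}_2$. The map $\Phi\to\N$ factors through $\Phi'$. Extensions of the trivial map to $\Phi'$ form the space $\Omega^2G=\cP$, and restriction from $\N$ to $\Phi'$ is the map $X_{1,1}$.

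The group completion of $\Phi$ is $\Omega^2S^2$, and $\sigma_1$ maps to a generator of $\pi_1\Omega^2S^2=H_1(\mathrm{Br}_\infty)$ \cite{Seg}, that is, to the Hopf map up to sign. Delooping $\Phi\to\Phi'\to\N$ twice therefore gives $\mathbb{CP}^1\to\mathbb{CP}^2\to\mathbb{CP}^\infty$. This identifies $X_{1,1}$ with the restriction
\[
\Map_*(\mathbb{CP}^\infty/\mathbb{CP}^1,B^4\cP)\to\Map_*(S^4,B^4\cP).
\]
Since $B^4\cP$ is $5$-truncated, cells of dimension at least $8$ do not contribute. The $6$-cell is attached to $S^4$ by an element of $\pi_5(S^4)=\Z/2$, which is detected by $\mathrm{Sq}^2$. For the generator $z\in H^2(\mathbb{CP}^\infty;\FF_2)$ we have $\mathrm{Sq}^2(z^2)=0$. Hence $\mathbb{CP}^3/\mathbb{CP}^1\simeq S^4\vee S^6$. As $\Map_*(S^6,B^4\cP)$ is contractible, the restriction is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We first determine the image of $X_{1,1}\colon\Braid(\bK)\to\bK_2^\times$. The homotopy category of $\bK_n$ contains the degree zero part of $\cK_n$ as a full subcategory, and the two are equivalent for $n=2$. Any $\beta$ satisfies the hexagon identities and naturality up to isomorphism. So Lemmas~\ref{lem:pic} and~\ref{lem:exponent} give $X_{1,1}(\beta)\cong F^{\pm1}[p]\sh q$.

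Conversely, a shift of $F$ occurs by \cite{LMRSW}. The reflection of $\EE_2$ that fixes $\EE_1$ replaces $X_{1,1}$ by its inverse. By \eqref{eq:twist} and Proposition~\ref{prop:U}, all shifts of $F$ and $F^{-1}$ occur.

Now fix $\beta\in\Braid(\bK)$. Let $\Braid(\bK)_\beta$ be the union of the components on which $X_{1,1}\cong X_{1,1}(\beta)$. We must show that it maps by an equivalence onto the component of $X_{1,1}(\beta)$ in $\bK_2^\times$. From \eqref{eq:action} and $\beta$ we obtain a square of operads under $\EE_1$
\[
\begin{array}{ccc}
\cO_U\times\EE_2&\longrightarrow&\cO_\bK\\[2pt]
\downarrow&&\downarrow\\[2pt]
\tau_{\le1}\cO_U\times\EE_2&\longrightarrow&\tau_{\le1}\cO_\bK .
\end{array}
\]
The spaces $\EE_2(r)$ are aspherical, so both vertical maps are $1$-truncations. By Lemma~\ref{lem:covering}, both upper operads have $\pi_2=\prod_{\N^r}k^\times$ in arity $r$, and no higher homotopy groups. On $\pi_2$ the upper map is the product of the isomorphisms $\pi_1\cP\to\pi_1\bK_n^\times$. So the square is cartesian, and it remains so after applying $\Map_{\EE_1/}(\EE_2,-)$.

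Consider the fiber of $\Braid(\bK)\to\Map_{\EE_1/}(\EE_2,\tau_{\le1}\cO_\bK)$ through $\beta$. By Lemmas~\ref{lem:truncated} and~\ref{lem:covering}, it is the union of the components on which $X_{m,n}\cong X_{m,n}(\beta)$ for all $m$ and $n$. By the hexagon identities, this is $\Braid(\bK)_\beta$. In the same way, the fiber on the left through the trivial structure and $\id_{\EE_2}$ is the part $\Braid(U)_0$ of $\Braid(U)$ on which $X_{1,1}\cong\one$. We conclude that
\[
-\odot\beta\colon\Braid(U)_0\to\Braid(\bK)_\beta
\]
is an equivalence.

By Proposition~\ref{prop:U}, $\Braid(U)_0$ is the identity component of $\cP$. Tensoring with $X_{1,1}(\beta)$ maps this component by an equivalence onto the component of $X_{1,1}(\beta)$ in $\bK_2^\times$. By \eqref{eq:twist}, this completes the proof.
\end{proof}

\begin{thebibliography}{LMRSW}
\small
\bibitem[Abe]{Abe} N. Abe, \emph{A homomorphism between Bott--Samelson bimodules}, arXiv:2012.09414.
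\bibitem[BN]{BN} J. Baez and M. Neuchl, \emph{Higher-dimensional algebra I. Braided monoidal $2$-categories}, Adv. Math. 121 (1996).
\bibitem[CY]{CY} X.-W. Chen and Y. Ye, \emph{The D-standard and K-standard categories}, arXiv:1612.06051.
\bibitem[Cr]{Cr} S. Crans, \emph{Generalized centers of braided and sylleptic monoidal $2$-categories}, Adv. Math. 136 (1998).
\bibitem[EH]{EH} B. Elias and M. Hogancamp, \emph{Drinfeld centralizers and Rouquier complexes}, arXiv:2412.20633.
\bibitem[EK]{EK} B. Elias and M. Khovanov, \emph{Diagrammatics for Soergel categories}, Int. J. Math. Math. Sci. (2010).
\bibitem[EW]{EW} B. Elias and G. Williamson, \emph{Soergel calculus}, Represent. Theory 20 (2016).
\bibitem[GH]{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).
\bibitem[GHW]{GHW} E. Gorsky, M. Hogancamp and P. Wedrich, \emph{Derived traces of Soergel categories}, Int. Math. Res. Not. (2022).
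\bibitem[LW]{LW} N. Libedinsky and G. Williamson, \emph{Standard objects in $2$-braid groups}, arXiv:1205.4206.
\bibitem[Liu]{Liu} Y. L. Liu, \emph{Braiding on complex oriented Soergel bimodules}, arXiv:2407.04891.
\bibitem[LMRSW]{LMRSW} Y. L. Liu, A. Mazel-Gee, D. Reutter, C. Stroppel and P. Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules}, arXiv:2401.02956.
\bibitem[Lur]{Lur} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem[MWW]{MWW} S. Morrison, K. Walker and P. Wedrich, \emph{Invariants of $4$-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. 26 (2022).
\bibitem[Rou]{Rou} R. Rouquier, \emph{Categorification of the braid groups}, arXiv:math/0409593.
\bibitem[Seg]{Seg} G. Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. 21 (1973).
\bibitem[Soe]{Soe} W. Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu 6 (2007).
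\bibitem[Ste]{Ste} R. Stenzel, \emph{The higher algebra and geometry of monoidal bicategories}, arXiv:2602.14424.
\bibitem[SW]{SW} C. Stroppel and P. Wedrich, \emph{Braiding on type A Soergel bimodules: semistrictness and naturality}, arXiv:2412.20587.
\end{thebibliography}

\end{document}
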